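\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\vM}{v_{\rm M}}
\newcommand{\sel}{\sigma_{\rm el}}

\begin{document}

\title{Two-sided bounds on conductivity, diffusivity, and the Lorenz number in a hadron resonance gas with van der Waals interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charge and heat transport in a van der Waals hadron resonance gas are studied with the full linearized Boltzmann collision integral, for classical statistics and constant isotropic cross sections. Neither a relaxation time nor a truncation is assumed. We construct two exact fluxes in the space of binary collisions and obtain from them explicit upper bounds on the electrical conductivity, the thermal conductivity and the whole baryon--charge--strangeness conductivity matrix. At zero baryochemical potential ($\mu_B$), the exact matrix is proved to lie between $1$ and $4\sqrt2/3<1.89$ times its first Chapman-Enskog approximation, for every temperature, hadron spectrum and set of radii. At finite $\mu_B$ the factor receives one explicit correction. The Lorenz number is thereby bounded on both sides. It grows as $\mu_B^{-2}$ at small $\mu_B$. In the pion-dominated gas it grows as $T^{-2}e^{(m_N-m_\pi-\mu_B)/T}$ for $T\to0$, with a coefficient fixed to within $14\%$. The violation of the Wiedemann-Franz law is thus a property of the full collision integral, and it is not confined to high temperature.
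\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The matter produced in a heavy-ion collision carries baryon number, electric charge and strangeness. Its conductivities determine how fast these charges and the heat spread, and they enter hydrodynamic simulations as input. In the hadronic phase they are usually taken from kinetic theory. Such a value is uncertain for two reasons: the interactions are modeled, and the Boltzmann equation is solved approximately. This paper controls the second uncertainty.

The electrical conductivity $\sel$ governs the decay of the magnetic field and the emission of soft photons. For a hadron gas it has been obtained in the relaxation time approximation (RTA) \cite{Kadam}, from a truncated expansion of the linearized Boltzmann equation \cite{Greif}, and from transport simulations \cite{Hammelmann}. It is one entry of a matrix which couples the three charges. That matrix was computed with the full collision term in Ref.~\cite{Fotakis}, keeping two terms of an expansion in the energy. The truncation is supported by the fast numerical convergence seen in Ref.~\cite{Greif}, but it comes with no error bound. Many other evaluations, including recent ones, use the RTA \cite{Das,Recent}.

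The thermal conductivity $\kappa$ of a fluid with several charges follows from the same matrix \cite{Jain}. The Wiedemann-Franz law states that the Lorenz number $L=\kappa/(T\sel)$ is a constant. With a single conserved charge, $L$ is proportional to the squared enthalpy per net carrier, so that it diverges at neutrality \cite{Dwibedi}. The underlying growth $\kappa\propto\mu_B^{-2}$ is well known in the RTA \cite{Jaiswal}. With three charges, $L$ is no longer fixed by thermodynamics and depends on the collisions.

The van der Waals hadron resonance gas (VDWHRG) adds attraction and repulsion to the ideal gas of hadrons \cite{Vovchenko,Sarkar}. Pradhan, Sahu, Scaria and Sahoo \cite{Pradhan} estimated its conductivities and diffusivities in the RTA, with hard-sphere cross sections. At $\mu_B=25$ MeV they found $L$ to be nearly constant below about $110$ MeV and to rise above it, and they concluded that the law is violated at high temperature. They also reported that $L$ increases with $\mu_B$. To establish such statements about a ratio, one needs bounds on both conductivities from both sides.

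Lower bounds are classical, since each Chapman-Enskog approximation is one \cite{CC}. Upper bounds are harder. A general scheme for linearized Boltzmann equations was given in Ref.~\cite{Jensen}, and for nonrelativistic gases upper bounds also follow from explicit spectral gaps \cite{Gap}. We use instead Thomson's principle for electrical networks \cite{Doyle}, which has recently been applied to transport in stochastic lattice models \cite{Thomson}. It requires a flux which reproduces the driving term of the Boltzmann equation exactly.

In this work we find such fluxes in closed form for a relativistic mixture with arbitrary masses, and we prove a universal estimate of the distance between the resulting upper bound and the classical lower bound. To our knowledge both results are new. They replace the estimates of Ref.~\cite{Pradhan} by intervals which contain the exact solution, and they supply an error bound for truncated expansions with constant cross sections. Section~\ref{formulation} sets up the model and derives the bounds. Section~\ref{results} collects them and applies them to the Wiedemann-Franz law. Section~\ref{sum} is a summary.

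\section{Formulation}
\label{formulation}

\subsection{van der Waals HRG model}

We take a finite list of hadrons with masses $m_i>0$, degeneracies $g_i$ and charges $q_i=(B_i,Q_i,S_i)$. It contains the pions, kaons and nucleons and is closed under charge conjugation. We use Boltzmann statistics, as in Ref.~\cite{Fotakis}, and set $\mu_Q=\mu_S=0$ in equilibrium, as in Ref.~\cite{Pradhan}.

The hadrons form three sectors $s=M,B,\bar B$ (mesons, baryons, antibaryons), with densities $n_s$ and van der Waals parameters $a_s,b_s$, where $a_M=0$. The pressure and the equilibrium distributions are
\begin{align}
P&=\sum_s\big(n_sT+P^{\rm ex}_s\big),& P_s^{\rm ex}&=\frac{Tb_sn_s^2}{1-b_sn_s}-a_sn_s^2,\\
f_i^0&=g_i\,e^{(\mu_i-\mu_s^{\rm ex}-E)/T},& \mu_s^{\rm ex}&=u_s-T\ln(1-b_sn_s),
\end{align}
where $\mu_i=q_i\cdot\mu$ and $u_s=Tb_sn_s/(1-b_sn_s)-2a_sn_s$ is the excess enthalpy per particle. The enthalpy density, assumed positive, is
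\begin{equation}
\omega=\sum_in_i\hat h_i,\qquad \hat h_i=h_i+u_s,\qquad h_i=\av{E}_i+T=m_i\frac{K_3(m_i/T)}{K_2(m_i/T)} .
\end{equation}
We write $n=\sum_in_i$ and $x_i=n_i/n$. The vector of net charge densities is $\rho=\sum_in_iq_i$.

Brackets denote normalized thermal averages over one or two particles. Let $\bm v=\bm p/E$ and $\nu=\av{v^2}$. Integration by parts gives $\av{F\,pv}=T\av{3F+p\,dF/dp}$ for a function $F$ of $p=|\bm p|$. The choices $F=1$, $E$ and $pv$ give
\begin{equation}
\av{pv}=3T,\qquad \av{p^2}=3Th,\qquad \av{p^2v^2}=15T^2-T\av{pv\,v^2}.
\label{mom1}
\end{equation}
Two increasing functions of $p$ have non-negative covariance. We apply this to the pairs $(pv,v^2)$, $(E,v^2)$ and $(E,-m^2/E)$. For the last pair we use $E=pv+m^2/E$ and ${\rm Cov}(E,pv)=3T^2$. The three results are
\begin{equation}
\av{p^2v^2}\le(15-3\nu)T^2,\qquad \nu h\le(3+\nu)T,\qquad {\rm Var}\,E\le3T^2 .
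\label{mom2}
\end{equation}

\subsection{Electrical and thermal conductivity from the full collision integral}

The hadrons scatter elastically, and isotropically in the center-of-mass frame, with constant cross sections $\sigma_{ij}=\sigma_{ji}>0$. Their extreme values are $\sigma_{\min}$ and $\sigma_{\max}$. The choice of Ref.~\cite{Pradhan} is $\sigma_{ij}=\pi(r_i+r_j)^2$, with $r_M=0.2$ fm and $r_B=0.62$ fm.

In a pair $(i,j)$, primes refer to the particle $j$. Let $\Pi^\mu=p^\mu+p'^\mu$ and $\cM^2=\Pi^\mu\Pi_\mu$, and write
\begin{equation}
p^\mu=y\Pi^\mu+k^\mu,\qquad p'^\mu=(1-y)\Pi^\mu-k^\mu,\qquad k^\mu\Pi_\mu=0 .
\label{kdef}
\end{equation}
The number $y$ and the center-of-mass momentum $k_*=(-k^\mu k_\mu)^{1/2}$ depend only on $\cM$. A collision changes only the direction $\Omega$ of $k$ in the center-of-mass frame. With $\bm g=\bm v-\bm v'$ and the M\o ller velocity $\vM=(|\bm g|^2-|\bm v\times\bm v'|^2)^{1/2}$, one has the standard relations \cite{deGroot}
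\begin{equation}
\frac{d^3p\,d^3p'}{EE'}=\frac{k_*}{\cM}\,d^4\Pi\,d\Omega,\qquad EE'\vM=k_*\cM .
\label{measure}
\end{equation}
An overline denotes the uniform average over $\Omega$ at fixed $\Pi$. In particular,
\begin{equation}
\overline{k^\mu}=0,\qquad \overline{k^\mu k^\nu}=\frac{k_*^2}{3}\Big(\frac{\Pi^\mu\Pi^\nu}{\cM^2}-g^{\mu\nu}\Big).
\label{kk}
\end{equation}

Put $f_i=f_i^0(1+\phi_i)$ and $\Phi=\phi_i(\bm p)+\phi_j(\bm p')$. The linearized collision term is $-f_i^0(\mathcal C\phi)_i$, with
\begin{equation}
(\mathcal C\phi)_i=\sum_jn_j\sigma_{ij}\av{\vM(\Phi-\overline\Phi)}' ,
\end{equation}
where $\av{\cdot}'$ averages over $\bm p'$ only. By Eq.~(\ref{measure}), the weight $\vM f_i^0f_j^0\,d^3p\,d^3p'$ is uniform in $\Omega$. With the scalar product $(\phi,\psi)=\sum_in_i\av{\phi_i\psi_i}$ we therefore get
\begin{equation}
\mathcal D(\phi)\equiv(\phi,\mathcal C\phi)=\frac12\sum_{i,j}n_in_j\sigma_{ij}\av{\vM|\Phi-\overline\Phi|^2}.
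\label{D}
\end{equation}
For vector functions a sum over components is understood.

Because $\mathcal C$ conserves momentum, the van der Waals enthalpy can be used only together with a matching mean force. We let each hadron of sector $s$ carry the excess enthalpy $u_s$ and feel the force
\begin{equation}
eQ_i\bm{\mathcal E}-\nabla P_s^{\rm ex}/n_s-u_s\,\partial_t\bm U .
\end{equation}
Here $\bm{\mathcal E}$ is the electric field and $\bm U$ is the flow velocity near the local rest frame. This prescription is part of the model, and it yields the Euler equation with the full $P$ and $\omega$. The ideal gas is the case $a_s=b_s=0$.

For $\alpha=B,Q,S$ define $\bm F_\alpha=e\bm{\mathcal E}\delta_{\alpha Q}-T\nabla(\mu_\alpha/T)$. The Euler equation then reads
\begin{equation}
\omega\,(\partial_t\bm U+\nabla T/T)=\sum_\alpha\rho_\alpha\bm F_\alpha .
\label{euler}
\end{equation}
The excess quantities obey $dP_s^{\rm ex}/n_s=T\,d(\mu_s^{\rm ex}/T)+u_s\,dT/T$. The vector part of the streaming term, divided by $f_i^0$, is therefore
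\[
\frac{\bm v}{T}\cdot\Big[-\sum_\alpha q_i^\alpha\bm F_\alpha+(E+u_s)(\partial_t\bm U+\nabla T/T)\Big].
\]
With Eq.~(\ref{euler}), the Boltzmann equation at first order in gradients becomes
\begin{equation}
\mathcal C\phi=\frac1T\sum_\alpha\bm X^\alpha\cdot\bm F_\alpha,\qquad
\bm X_i^\alpha=\Big[q_i^\alpha-\frac{\rho_\alpha}{\omega}(E+u_s)\Big]\bm v .
\label{BE}
\end{equation}
The Landau-frame currents are $\bm j_\alpha=(\bm X^\alpha,\phi)=\sum_\beta G_{\alpha\beta}\bm F_\beta$, with
\begin{equation}
G_{\alpha\beta}=\frac{1}{3T}(\bm X^\alpha,\mathcal C^{-1}\bm X^\beta),\qquad \sel=e^2G_{QQ}.
\end{equation}

The thermal conductivity is measured with all charge currents set to zero, $\rho_\alpha\bm U+\bm j_\alpha=0$. Equation~(\ref{euler}) then gives the energy current $\omega\bm U=-\kappa(\nabla T+T\partial_t\bm U)$, where \cite{Jain}
\begin{equation}
\kappa=\frac{\omega^2}{T\,\rho\cdot G^{-1}\rho}=\frac1T\min_{\lambda\cdot\rho=\omega}\lambda\cdot G\lambda\qquad(\rho\ne0).
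\label{kappa}
\end{equation}
The second form follows from the Cauchy-Schwarz inequality. Reference~\cite{Pradhan} sets only the baryon current to zero. That convention gives $\kappa_B=\omega^2G_{BB}/(T\rho_B^2)\ge\kappa$.

For any real vector $\lambda$, the source $\bm X=\sum_\alpha\lambda_\alpha\bm X^\alpha$ splits into a drift part and a heat part,
\begin{equation}
\bm X_i=\xi_i\bm v+c\,\bm X_i^h,\qquad \bm X^h_i=(E-h_i)\bm v,\qquad c=-\frac{\lambda\cdot\rho}{\omega},\qquad \xi_i=\lambda\cdot q_i+c\,\hat h_i ,
\label{split}
\end{equation}
and $\sum_in_i\xi_i=0$. Since $\mathcal C$ is symmetric and non-negative, $\lambda\cdot G\lambda=G[\bm X]$, where
\begin{equation}
G[\bm X]=\frac1{3T}\sup_{\bm\phi}\big\{2(\bm X,\bm\phi)-\mathcal D(\bm\phi)\big\}=\sup_{\bm\phi}\frac{(\bm X,\bm\phi)^2}{3T\,\mathcal D(\bm\phi)} .
\label{var}
\end{equation}
The trial functions are vector functions of at most polynomial growth. The supremum is shown below to be finite, so Eq.~(\ref{BE}) has a weak solution by the Riesz representation theorem. The last form shows that $G[\bm X]^{1/2}$ obeys the triangle inequality.

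\subsection{Lower bounds}

The first Chapman-Enskog approximation takes $\bm\phi_i=V_i\bm p$. Then $\bm\Phi-\overline{\bm\Phi}=(V_i-V_j)\bm k$, where $\bm k$ is the spatial part of $k^\mu$ in the rest frame of the gas. Equation~(\ref{mom1}) gives $(\bm X,\bm\phi)=3T\sum_in_i\xi_iV_i$, with no contribution from $\bm X^h$. Hence
\begin{equation}
G[\bm X]\ge\lambda\cdot G^{(1)}\lambda\equiv\max_V\Big\{2\sum_in_i\xi_iV_i-\sum_{i<j}\gamma_{ij}(V_i-V_j)^2\Big\},
\label{G1}
\end{equation}
where
\begin{equation}
\gamma_{ij}=\frac{n_in_j\sigma_{ij}\cB_{ij}}{3T},\qquad \cB_{ij}=\av{\vM|\bm k|^2}.
\end{equation}
The matrix $G^{(1)}$ is positive definite. Indeed, if all $\xi_i$ vanish, the $\pi^0$ forces $c=0$, and the other species then force $\lambda=0$. We denote by $\sel^{(1)}$, $\kappa^{(1)}$ and $L^{(1)}$ the quantities computed from $G^{(1)}$.

Equation~(\ref{G1}) describes a resistor network with one node for each species. At the maximum, the currents $J_{ij}=\gamma_{ij}(V_i-V_j)$ satisfy
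\begin{equation}
J_{ij}=-J_{ji},\qquad \sum_jJ_{ij}=n_i\xi_i ,
\label{kirch}
\end{equation}
and $\lambda\cdot G^{(1)}\lambda=\sum_{i<j}J_{ij}^2/\gamma_{ij}$. By Thomson's principle \cite{Doyle}, no other solution of Eq.~(\ref{kirch}) gives a smaller sum. The trial choices $V_i\propto\xi_i$ and $J_{ij}=n_in_j(\xi_i-\xi_j)/n$ thus yield
\begin{equation}
\frac{\big(\sum_{i<j}w_{ij}\big)^2}{\sum_{i<j}w_{ij}\sigma_{ij}\cB_{ij}}\le\frac{\lambda\cdot G^{(1)}\lambda}{3T}\le\sum_{i<j}\frac{w_{ij}}{\sigma_{ij}\cB_{ij}},\qquad w_{ij}=x_ix_j(\xi_i-\xi_j)^2 .
\label{net}
\end{equation}
Note that $\sum_{i<j}w_{ij}=\sum_ix_i\xi_i^2$.

A second trial function is $\bm\psi_i=(E-h_i)\bm p$. It is orthogonal to the drift part by Eq.~(\ref{mom1}), so that
\begin{equation}
G[\bm X]\ge c^2T\kappa_h^-,\qquad \kappa_h^-=\frac{(\bm X^h,\bm\psi)^2}{3T^2\,\mathcal D(\bm\psi)} .
\label{khm}
\end{equation}
For a one-component gas, $\kappa_h^-$ is the usual first approximation to the thermal conductivity.

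\subsection{Upper bounds from collision fluxes}

We call a family of vector functions $\bm H_{ij}(\bm p,\bm p')=\bm H_{ji}(\bm p',\bm p)$ a flux for the source $\bm X$ if
\begin{equation}
\overline{EE'\bm H_{ij}}=0,\qquad \sum_jn_j\av{\bm H_{ij}}'=\bm X_i .
\label{flux}
\end{equation}
The second condition and the symmetry give $(\bm X,\bm\phi)=\frac12\sum_{i,j}n_in_j\av{\bm H_{ij}\cdot\bm\Phi}$. By Eq.~(\ref{measure}), the first condition makes $\bm H_{ij}$ orthogonal to every function of $\Pi$. We may therefore replace $\bm\Phi$ by $\bm\Phi-\overline{\bm\Phi}$. The Cauchy-Schwarz inequality, with Eqs.~(\ref{D}) and (\ref{var}), then gives
\begin{equation}
G[\bm X]\le\frac1{6T}\sum_{i,j}\frac{n_in_j}{\sigma_{ij}}\Big\langle\frac{|\bm H_{ij}|^2}{\vM}\Big\rangle .
\label{thomson}
\end{equation}

The task is to satisfy both conditions of Eq.~(\ref{flux}) exactly. Two functions suffice for all masses:
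\begin{equation}
\bm g=\bm v-\bm v',\qquad
\bm\eta=\zeta\,\bm g+\tfrac12(\bm p-\bm p')\times(\bm v\times\bm v'),
\label{eta}
\end{equation}
where $\zeta=(E-h_i)-(E'-h_j)$. Under exchange of the two particles, $\bm g$ is odd and $\bm\eta$ is even.

We first check the averages over $\Omega$. Equation~(\ref{kdef}) gives
\begin{equation}
\bm W\equiv EE'\bm g=\Pi^0\bm k-k^0\bm\Pi,\qquad \bm p\times\bm p'=\bm k\times\bm\Pi,\qquad p^\mu-p'^\mu=(2y-1)\Pi^\mu+2k^\mu .
\end{equation}
Thus $\overline{\bm W}=0$. The function $EE'\bm\eta$ consists of terms linear in $k$, which average to zero, and of the quadratic part
\[
2k^0\bm W+\bm k\times(\bm k\times\bm\Pi)=3\Pi^0k^0\bm k-\big[2(k^0)^2+|\bm k|^2\big]\bm\Pi .
\]
Here we used $\bm k\cdot\bm\Pi=k^0\Pi^0$. By Eq.~(\ref{kk}) its average is
\[
\frac{k_*^2}{3}\,\bm\Pi\left[\frac{3(\Pi^0)^2}{\cM^2}-\frac{2|\bm\Pi|^2}{\cM^2}-\frac{|\bm\Pi|^2}{\cM^2}-3\right]=0 .
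\]

Next we average over $\bm p'$. Isotropy and $\av{E'}=h_j-T$ give $\av{\bm g}'=\bm v$ and $\av{\zeta\bm g}'=(E-h_i+T)\bm v$. The double cross product in Eq.~(\ref{eta}) equals $\bm v\,[(\bm p-\bm p')\cdot\bm v']-\bm v'[(\bm p-\bm p')\cdot\bm v]$. Since $\av{p'_av'_b}=T\delta_{ab}$, its average is $-3T\bm v+T\bm v$. Altogether,
\begin{equation}
\av{\bm g}'=\bm v,\qquad \av{\bm\eta}'=(E-h_i)\bm v ,
\end{equation}
whatever the partner species $j$ is.

It follows that $\bm H_{ij}=J_{ij}\bm g/(n_in_j)$ is a flux for the drift part whenever $J$ solves Eq.~(\ref{kirch}). Likewise $\bm H_{ij}=\bm\eta/n$ is a flux for $\bm X^h$. Equation~(\ref{thomson}) becomes
\begin{align}
G[\xi\bm v]&\le\sum_{i<j}R_{ij}\frac{J_{ij}^2}{\gamma_{ij}},& R_{ij}&=\frac{\cA_{ij}\cB_{ij}}{9T^2},\qquad \cA_{ij}=\Big\langle\frac{|\bm g|^2}{\vM}\Big\rangle,\label{up1}\\
G[\bm X^h]&\le T\kappa_h^+,& \kappa_h^+&=\frac1{6T^2}\sum_{i,j}\frac{x_ix_j}{\sigma_{ij}}\Big\langle\frac{|\bm\eta|^2}{\vM}\Big\rangle .\label{up2}
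\end{align}
We take for $J$ the optimal currents of the network and put $R=\max_{ij}R_{ij}$. The triangle inequality gives
\begin{equation}
\sqrt{\lambda\cdot G\lambda}\le\sqrt{R\,\lambda\cdot G^{(1)}\lambda}+\frac{|\lambda\cdot\rho|}{\omega}\sqrt{T\kappa_h^+}.
\label{upper}
\end{equation}

\subsection{Distance between the bounds}

The averages $\cA_{ij}$ and $\cB_{ij}$ reduce to single integrals. Equation~(\ref{kk}) gives
\[
\overline{|\bm W|^2}=k_*^2\big(\cM^2+\tfrac23|\bm\Pi|^2\big),\qquad \overline{|\bm k|^2}=k_*^2\Big(1+\frac{|\bm\Pi|^2}{3\cM^2}\Big).
\]
In Eq.~(\ref{measure}) we write $d^4\Pi=\cM\,d\cM\,d^3\Pi/\Pi^0$. The integrals of $1$ and $|\bm\Pi|^2$ against $e^{-\Pi^0/T}d^3\Pi/\Pi^0$ are $4\pi\cM TK_1(x)$ and $12\pi\cM^2T^2K_2(x)$, where $x=\cM/T$. Let
\[
z_i=m_i/T,\quad z_\pm=z_i\pm z_j,\quad \mathcal N=z_i^2z_j^2K_2(z_i)K_2(z_j),\quad \Delta=(x^2-z_+^2)(x^2-z_-^2)=4x^2k_*^2/T^2 .
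\]
Then
\begin{align}
\cA_{ij}&=\frac1{4\mathcal N}\int_{z_+}^\infty\!dx\,\Delta\Big(K_1+\frac{2K_2}{x}\Big)
=\frac{z_+^3K_3(z_+)-(z_i^2+z_j^2)\big[z_+K_1(z_+)+2K_0(z_+)\big]}{\mathcal N},\label{A}\\
\cB_{ij}&=\frac{T^2}{16\mathcal N}\int_{z_+}^\infty\!dx\,\frac{\Delta^2}{x^2}\Big(K_1+\frac{K_2}{x}\Big),\qquad
\av{\vM}=\frac1{4\mathcal N}\int_{z_+}^\infty\!dx\,\Delta\,K_1 .\label{B}
\end{align}
The closed form in Eq.~(\ref{A}) follows by parts from $K_1+2K_2/x=-dK_2/dx$.

In the massless limit, $\cA=2$ and $\cB=15T^2/2$. In the nonrelativistic limit, with reduced mass $m_r$,
\begin{equation}
\cA\simeq\av{|\bm g|}=\sqrt{\frac{8T}{\pi m_r}},\qquad \cB\simeq m_r^2\av{|\bm g|^3}=4m_rT\sqrt{\frac{8T}{\pi m_r}} .
\label{NR}
\end{equation}
Hence $R_{ij}\to5/3$ in the first limit and $R_{ij}\to32/(9\pi)\approx1.132$ in the second.

We now bound $R_{ij}$ for all masses. Let $d\le\min(v,v')$ be the distance from the origin to the line through $\bm v$ and $\bm v'$. Then $|\bm v\times\bm v'|=d|\bm g|$ and $\vM=|\bm g|\sqrt{1-d^2}$. Moreover,
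\[
|\bm g|\le\sqrt{v^2-d^2}+\sqrt{v'^2-d^2}\le(v+v')\sqrt{1-d^2}.
\]
Therefore
\begin{equation}
\frac{|\bm g|^2}{\vM}\le v+v'\le2,\qquad \frac{|\bm v\times\bm v'|^2}{\vM}\le2\min(v,v')^2 .
\label{point}
\end{equation}

Set $T=1$ for the moment, and write $h=h_i$, $h'=h_j$ and $Y=\nu+\nu'$. Equations~(\ref{point}) and (\ref{mom2}) give
\begin{equation}
\cA^2\le\big(\sqrt\nu+\sqrt{\nu'}\big)^2\le(\nu h+\nu'h')\Big(\frac1h+\frac1{h'}\Big)\le(6+Y)\frac{h+h'}{hh'} .
\label{A2}
\end{equation}
For $\theta+\theta'=1$, the vector $\bm\ell=\theta\bm p-\theta'\bm p'$ differs from $\bm k$ by a function of $\Pi$. Since $\overline{\bm k}=0$, we have
\begin{equation}
\cB\le\av{\vM|\bm\ell|^2}\le\av{|\bm\ell|^2}^{1/2}\av{\vM^2|\bm\ell|^2}^{1/2}.
\label{B2}
\end{equation}
Choose $\theta=h'/(h+h')$, so that $\theta h=\theta'h'$ and $\av{|\bm\ell|^2}=3hh'/(h+h')$. Averaging first over the angle between $\bm p$ and $\bm p'$, we find
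\begin{align}
\av{\vM^2|\bm\ell|^2}&=\Big\langle\big(v^2+v'^2-\tfrac23v^2v'^2\big)\big(\theta^2p^2+\theta'^2p'^2\big)\Big\rangle+12\theta\theta'\nonumber\\
&=\theta^2\big[\av{p^2v^2}(1-\tfrac23\nu')+3h\nu'\big]+\theta'^2\big[\av{p'^2v'^2}(1-\tfrac23\nu)+3h'\nu\big]+12\theta\theta' .
\end{align}
By Eq.~(\ref{mom2}) and $\nu\le1$,
\[
\av{p^2v^2}(1-\tfrac23\nu')\le15-3\nu-8\nu',\qquad 3\theta^2h\nu'=3\theta\theta'h'\nu'\le3\theta\theta'(3+\nu'),
\]
and the same holds with the particles exchanged. The constant terms add up to $15(\theta+\theta')^2=15$. The coefficient of $-\nu$ is
\[
3\theta^2+8\theta'^2-3\theta\theta'=\tfrac32+\tfrac32(\theta-2\theta')^2+\tfrac12\theta'^2\ge\tfrac32 ,
\]
and likewise for $-\nu'$. Hence $\av{\vM^2|\bm\ell|^2}\le15-\frac32Y$. Equations~(\ref{A2}) and (\ref{B2}) now give $\cA^2\cB^2\le\frac92(6+Y)(10-Y)\le288$, that is,
\begin{equation}
R\le\frac{4\sqrt2}{3}<1.89\qquad\text{for all masses and temperatures.}
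\label{R}
\end{equation}

For the heat part we use $|\bm\eta|^2\le2\zeta^2|\bm g|^2+\frac12|\bm p-\bm p'|^2|\bm v\times\bm v'|^2$. Equations~(\ref{point}) and (\ref{mom2}) give
\[
\av{|\bm\eta|^2/\vM}\le4({\rm Var}\,E+{\rm Var}\,E')+\av{p^2v^2}+\av{p'^2v'^2}\le54T^2 ,
\]
so that
\begin{equation}
\kappa_h^+\le9\sum_{i,j}\frac{x_ix_j}{\sigma_{ij}}\le\frac9{\sigma_{\min}} .
\label{kh9}
\end{equation}

\subsection{Diffusivity}

Following Ref.~\cite{Pradhan}, the diffusivities are $D_{\rm el}=\sel/\chi_Q$ and $D_{\rm th}=\kappa/c_V$. Here $\chi_Q=e^2\partial\rho_Q/\partial\mu_Q$ and $c_V$ is the heat capacity per unit volume. Both denominators are equilibrium quantities, so each bound on a conductivity is a bound on a diffusivity with the same relative width. For example, a gas of equal-mass pions with cross section $\sigma$ has $\chi_Q=2e^2n/(3T)$. Equations~(\ref{net}) and (\ref{up1}) give
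\begin{equation}
\frac{3T^2}{n\sigma\cB_{\pi\pi}}\le D_{\rm el}\le\frac{\cA_{\pi\pi}}{3n\sigma}\le\frac{2}{3n\sigma}.
\label{Dpi}
\end{equation}

\section{Results and Discussion}
\label{results}

\subsection{Conductivities}

The Cauchy-Schwarz inequality gives $(\lambda\cdot\rho)^2/\omega^2\le\lambda\cdot G^{(1)}\lambda/(T\kappa^{(1)})$. Inserting this into Eq.~(\ref{upper}) and using Eqs.~(\ref{G1}) and (\ref{R}), we obtain our main result. \emph{For every $T$ and $\mu_B$, every hadron list and every set of cross sections in the model of Sec.~\ref{formulation}, the exact conductivity matrix satisfies}
\begin{equation}
\boxed{\;G^{(1)}\le G\le\Lambda\,G^{(1)},\qquad \Lambda=\big(\sqrt R+\delta\big)^2,\qquad R\le\frac{4\sqrt2}3,\qquad \delta^2=\frac{\kappa_h^+}{\kappa^{(1)}}\;}
\label{main}
\end{equation}
\emph{in the sense of quadratic forms, with $\delta=0$ at $\mu_B=0$.} For the two conductivities, Eqs.~(\ref{kappa}), (\ref{G1}), (\ref{khm}) and (\ref{upper}) give
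\begin{gather}
\sel^{(1)}\le\sel\le\Big(\sqrt{R\,\sel^{(1)}}+\frac{e|\rho_Q|}{\omega}\sqrt{T\kappa_h^+}\Big)^2,\label{sfinal}\\
\max\big(\kappa^{(1)},\kappa_h^-\big)\le\kappa\le\Big(\sqrt{R\,\kappa^{(1)}}+\sqrt{\kappa_h^+}\Big)^2 .\label{kfinal}
\end{gather}
Any variational truncation whose trial space contains the functions $V_i\bm p$ lies between $G^{(1)}$ and $G$. It is therefore also accurate to within the factor $\Lambda$. For constant cross sections, this covers the expansion of Ref.~\cite{Fotakis} at every order.

To see when $\delta$ is small, put $N=n_B+n_{\bar B}$ and $t=\rho_B/N$, and take $V_i\propto1-tB_i$ in Eq.~(\ref{G1}). The mesons carry no net charge, the mean charges of a baryon and an antibaryon are opposite, and $n_B(1-t)=n_{\bar B}(1+t)$. Hence $\sum_in_iq_i(1-tB_i)=0$, and
\[
\sum_in_i\xi_i(1-tB_i)=c\,\omega_*,\qquad \omega_*\equiv\sum_in_i\hat h_i(1-tB_i).
\]
Let $\omega_*^0$ be the last sum with $h_i$ in place of $\hat h_i$. The first inequality of Eq.~(\ref{B2}) with $\theta=1$, together with $\vM\le1-\bm v\cdot\bm v'$, gives $\cB_{ij}\le3Th_i$. We take $i$ to be the meson in each meson--(anti)baryon pair, and we use $4n_Bn_{\bar B}=N^2(1-t^2)$ for the baryon--antibaryon pairs. The result is
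\begin{equation}
\kappa^{(1)}\ge\frac{\omega_*^2}{t^2T\sum_{i<j}\gamma_{ij}(B_i-B_j)^2}\ge\frac{\omega_*^2}{t^2NT\sigma_{\max}\omega_*^0},\qquad
\delta^2\le9\,\frac{\sigma_{\max}}{\sigma_{\min}}\,\frac{t^2NT\omega_*^0}{\omega_*^2}.
\label{kfloor}
\end{equation}
Thus $\delta$ is small when $\mu_B$ is small, and also when baryons are rare. In baryon-dominated matter $\delta$ can be large, and Eqs.~(\ref{sfinal}) and (\ref{kfinal}) should be used instead of Eq.~(\ref{main}).

Table~\ref{tab} compares the upper bounds with accurately known special cases. A one-component gas has $\xi=0$, so that $\kappa\le\kappa_h^+$. For massless particles at relative angle $\vartheta$,
\[
|\bm\eta|^2/\vM=2\zeta^2+\big(\zeta^2+\tfrac14|\bm p-\bm p'|^2\big)(1+\cos\vartheta).
\]
The average is $45T^2/2$, which gives $\kappa_h^+=15/(4\sigma)$. For slow particles, $\bm\eta\simeq\frac m2[3(\bm w\cdot\bm g)\bm g-|\bm g|^2\bm w]$ with $\bm w=(\bm v+\bm v')/2$. Then $\av{|\bm\eta|^2/\vM}\simeq\frac12m^2\av{|\bm w|^2}\av{|\bm g|^3}$, and
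\begin{equation}
\kappa_h^+\simeq\frac4\sigma\sqrt{\frac T{\pi m}},\qquad \kappa_h^-\simeq\frac{75\pi}{64\sigma}\sqrt{\frac T{\pi m}} ,
\label{kNR}
\end{equation}
where the second value is the classical one \cite{CC}. The Lorentz gas, of light particles among heavy scatterers, attains the upper bound. The nonrelativistic constant $32/(9\pi)$ therefore cannot be lowered.

\begin{table}[h]
\caption{Upper bounds and known values for constant isotropic cross sections. The first three rows are nonrelativistic and are given in units of the first Chapman-Enskog approximation. The known value in the last row is $(h/T)^2=16$ times the particle diffusion coefficient $0.1596/\sigma$ of Ref.~\cite{DNMR}.}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
Quantity & Known value & Upper bound\\
\hline
Diffusion, Lorentz gas & $32/(9\pi)$ \cite{CC} & $32/(9\pi)$\\
Diffusion, equal masses & $1.019$ \cite{CC} & $32/(9\pi)\approx1.132$\\
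$\kappa$, one component & $1.025$ \cite{CC} & $256/(75\pi)\approx1.086$\\
$\kappa\sigma$, one massless component & $2.55$ \cite{DNMR} & $3.75$\\
\hline\hline
\end{tabular}
\end{table}

The bounds are narrow enough to exclude the RTA. For the pion gas with Boltzmann statistics, the formula of Ref.~\cite{Pradhan} gives $D_{\rm el}^{\rm RTA}=\nu/(3n\sigma\av{\vM})$. Set $T=1$ and $z=m_\pi/T$. Equation~(\ref{Dpi}) and $\nu\av E\le3$ give
\[
\frac{\sel}{\sel^{\rm RTA}}\ge\frac{3\av E\av{\vM}}{\cB}.
\]
For equal masses, integration by parts in Eq.~(\ref{B}) gives $\mathcal N\av{\vM}=\frac12z_+^3K_3(z_+)$ and $\mathcal N\cB\le\frac58z_+^4K_4(z_+)$. In the $K_2$ term we have bounded one factor $x^2-z_+^2$ by $x^2$. The recurrence for $K_n$ and the log-convexity $K_2^2\le K_1K_3$ imply $xK_4/K_3\le4+\sqrt{4+x^2}$. Also $\av E=3+z^2\av{1/E}\ge3+z^2/\av E$. Hence
\begin{equation}
\frac{\cB}{\av{\vM}}\le5+\frac52\sqrt{1+z^2}<\frac92+3\sqrt{\frac94+z^2}\le3\av E .
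\end{equation}
The RTA value for the pion gas thus lies below the allowed interval at every temperature. By Eq.~(\ref{Dpi}), the ratio $\sel/\sel^{\rm RTA}$ is between $3/2$ and $16/(3\pi)\approx1.70$ for $z\to\infty$, and between $6/5$ and $2$ for $z\to0$.

\subsection{Wiedemann-Franz law}

For $\rho\neq0$, Eqs.~(\ref{main}) and (\ref{kappa}) enclose the Lorenz number:
\begin{equation}
L^{(1)}/\Lambda\le L\le\Lambda L^{(1)} .
\label{L}
\end{equation}
The same holds if $\kappa_B$ is used in both $L$ and $L^{(1)}$.

There is also a lower bound which requires no collision integrals. Take $\xi_i=Q_i-\rho_Q\hat h_i/\omega$ and let $\xi_Q^2=\sum_ix_i\xi_i^2$. We use $J_{ij}=n_in_j(\xi_i-\xi_j)/n$ and $\cA_{ij}\le2$ in Eq.~(\ref{up1}). With Eq.~(\ref{kh9}) and the triangle inequality, this gives
\begin{equation}
\sel\le\frac{e^2}{T\sigma_{\min}}\Big(\sqrt{\tfrac23}\,\xi_Q+\frac{3T|\rho_Q|}{\omega}\Big)^2 .
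\end{equation}
Combining it with Eq.~(\ref{kfloor}), we obtain
\begin{equation}
\frac{\sigma_{\min}}{\sigma_{\max}}\;\frac{\omega_*^2}{t^2NT\omega_*^0}\Big(\sqrt{\tfrac23}\,\xi_Q+\frac{3T|\rho_Q|}{\omega}\Big)^{-2}\le e^2L\le\Big(\frac{\omega}{T\rho_Q}\Big)^2 .
\label{Lthermo}
\end{equation}
The right side follows by taking $\lambda$ along $Q$ in Eq.~(\ref{kappa}). It is the single-charge value of Ref.~\cite{Dwibedi}. The left side contains only equilibrium quantities and the ratio $\sigma_{\min}/\sigma_{\max}$, which is $(r_M/r_B)^2\approx0.10$ for the radii quoted above. Three limits can be worked out more sharply.

\emph{Small baryochemical potential.} Fix a temperature at which the equation of state is regular at $\mu_B=0$. Then $\rho=\mu_B\chi+O(\mu_B^3)$ with $\chi=\partial\rho/\partial\mu_B$, and $\delta=O(\mu_B)$ by Eq.~(\ref{kfloor}). By Eq.~(\ref{L}), every limit point for $\mu_B\to0$ satisfies
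\begin{equation}
0.53\le\frac{\mu_B^2L}{C(T)}\le1.89,\qquad C(T)=\frac{\omega^2}{e^2T^2\,G^{(1)}_{QQ}\;\chi\cdot[G^{(1)}]^{-1}\chi}\bigg|_{\mu_B=0}.
\label{smallmu}
\end{equation}
The exponent is the one known from Refs.~\cite{Dwibedi,Jaiswal}. The new information is the coefficient, which is controlled for the full collision integral.

\emph{Low temperature, pion-dominated gas.} We take equal masses within each isospin multiplet, and cross sections $\sigma_{MM}$, $\sigma_{MB}$ and $\sigma_{BB}$ given by the two radii. Fix $0<\mu_B<m_N-m_\pi\approx0.80$ GeV, a range which includes all the nonzero values studied in Ref.~\cite{Pradhan}. Let $T\to0$ on the dilute branch of the equation of state. The van der Waals shifts then vanish exponentially, and $t\to1$. The nucleon fraction is exponentially small,
\[
x_N\simeq\frac43\Big(\frac{m_N}{m_\pi}\Big)^{3/2}e^{-(m_N-m_\pi-\mu_B)/T}.
\]
Hence $\delta\to0$ by Eq.~(\ref{kfloor}), and $\Lambda\to32/(9\pi)$.

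All $\cB_{ij}$ are of order $T^{3/2}$, so the sums in Eq.~(\ref{net}) are governed by the largest weights $w_{ij}$. For the electric charge these belong to the $\pi\pi$ pairs, with total weight $2/3$. The two sides of Eq.~(\ref{net}) then agree, and
\[
G^{(1)}_{QQ}\simeq\frac{2T}{\sigma_{MM}\cB_{\pi\pi}} .
\]
For the baryon number, the $\pi N$ pairs have total weight $x_N[1+o(1)]$. The meson--meson pairs have weight $O(x_N^2)$, and all other pairs have weight $o(x_N)$. Therefore
\[
\kappa^{(1)}\le\kappa_B^{(1)}\le\frac{3m_\pi^2}{x_N\sigma_{MB}\cB_{\pi N}}\,[1+o(1)] .
\]
The sum in the first inequality of Eq.~(\ref{kfloor}) is also dominated by the $\pi N$ pairs, and it gives the same expression as a lower bound. By Eq.~(\ref{NR}), $\cB_{\pi\pi}/\cB_{\pi N}\to[(m_\pi+m_N)/2m_N]^{1/2}$. Thus $L^{(1)}\simeq L_*$, where
\begin{equation}
e^2L_*=\frac98\,\frac{\sigma_{MM}}{\sigma_{MB}}\Big(\frac{m_\pi}{m_N}\Big)^{3/2}\sqrt{\frac{m_\pi+m_N}{2m_N}}\;\frac{m_\pi^2}{T^2}\;e^{(m_N-m_\pi-\mu_B)/T}.
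\end{equation}
For either definition of the thermal conductivity, Eq.~(\ref{L}) gives
\begin{equation}
0.88<\frac{9\pi}{32}\le\liminf_{T\to0}\frac L{L_*}\le\limsup_{T\to0}\frac L{L_*}\le\frac{32}{9\pi}<1.14 .
\label{lowT}
\end{equation}

The origin of this growth is simple. The electric current relaxes in collisions among the pions. A common drift of all pions carries heat but no charge, and only the rare nucleons can stop it.

The nearly constant $L$ reported in Ref.~\cite{Pradhan} below $110$ MeV therefore does not describe the low-temperature limit of the full kinetic equation. In both Eqs.~(\ref{smallmu}) and (\ref{lowT}), $L$ also falls with increasing $\mu_B$, opposite to the trend reported there. These two statements are asymptotic. At a given finite $T$ and $\mu_B$, the constraints are Eqs.~(\ref{L}) and (\ref{Lthermo}).

\emph{Low temperature, nucleon-dominated gas.} Now let $m_N-m_\pi<\mu_B<m_N$. We stay on the dilute branch, which may be metastable against the liquid in this range. All species other than the nucleons are exponentially rare. For $\lambda$ along $B$, the proton and the neutron have equal $\xi_i$, so $\kappa^{(1)}$ is exponentially small by Eqs.~(\ref{kappa}) and (\ref{net}). Equation~(\ref{kfinal}) then places $\kappa$ between the two values in Eq.~(\ref{kNR}), with $m=m_N$ and $\sigma=\sigma_{BB}$.

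For the electric charge, the proton--neutron pair has weight $1/4$. The last term in Eq.~(\ref{sfinal}) is of relative order $T/m_N$. In units of $\sigma_{BB}^{-1}\sqrt{T/\pi m_N}$, the quantity $T\sel/e^2$ therefore lies asymptotically between $3\pi/32$ and $1/3$. Every limit point for $T\to0$ obeys
\begin{equation}
11.0<\frac{225\pi}{64}\le e^2L\le\frac{128}{3\pi}<13.6 .
\end{equation}
Here the same particles carry heat and charge, and $L$ is confined to a narrow band. The band lies well above the Sommerfeld value $\pi^2/3$. This limit also shows that Eqs.~(\ref{sfinal}) and (\ref{kfinal}) can be tight where $\delta$ is large.

\section{Summary}
\label{sum}

We have bounded the conductivities, the diffusivities and the Lorenz number of a van der Waals hadron resonance gas from both sides, using the full linearized collision integral. The upper bounds rest on the two collision fluxes of Eq.~(\ref{eta}), which are exact for arbitrary masses. At $\mu_B=0$ the upper and lower bounds on the conductivity matrix differ by a factor of at most $4\sqrt2/3$. The factor falls to the optimal value $32/(9\pi)$ in the nonrelativistic limit. At finite $\mu_B$ it is given by Eq.~(\ref{main}). The Wiedemann-Franz law fails by an unbounded factor both as $\mu_B\to0$ and, in the pion-dominated gas, as $T\to0$.

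These are exact statements about a kinetic model with Boltzmann statistics, constant elastic cross sections, and van der Waals forces treated as a mean field. Quantum statistics and the collisional transfer of dense gases are not included, and we have not evaluated the bounds numerically for the full hadron spectrum. Any further process which obeys detailed balance, such as resonance formation or annihilation, adds a non-negative term to Eq.~(\ref{D}). The upper bounds on $\sel$ and $\kappa$ therefore remain valid when such processes are included, while the lower bounds must be recomputed.

\end{document}
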